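\documentclass[fontsize=10pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rc}{\mathcal{R}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}
\title{Area-universal rectangulations and\\ rectangular cartograms are hard to find}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rectangulation is \emph{area-universal} if arbitrary areas can be imposed on its rectangles without changing their adjacencies. This is known to happen exactly when it is \emph{one-sided}. In 2009, Eppstein, Mumford, Speckmann, and Verbeek asked for the complexity of two problems: deciding whether a graph is the dual of an area-universal rectangulation, and deciding whether a graph with given vertex weights is the dual of a rectangulation with these areas, that is, of a \emph{rectangular cartogram}. We prove that both problems are NP-hard. The first is NP-complete already for square grids in which every cell holds either a diagonal or a central vertex. It can be solved in time $2^{O(\sqrt n)}$, which is optimal under the Exponential Time Hypothesis. The second, with weights in binary, is NP-hard already for graphs of bounded pathwidth.
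\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{rectangulation} is a tiling of a rectangle by finitely many rectangles. Most applications prescribe two kinds of data: which rectangles must be adjacent, and how large each must be. An architect wants rooms of given sizes with doors between given pairs of them~\cite{Steadman}. A circuit designer wants modules of given areas next to the modules they exchange signals with~\cite{WKC}. A cartographer who draws a \emph{rectangular cartogram}, as introduced by Raisz in 1934~\cite{Raisz}, turns each country into a rectangle with area proportional to its population, and tries to keep all borders~\cite{KS}.

Each requirement on its own is well understood. The adjacency structures of rectangulations are the irreducible triangulations of the 4-gon~\cite{KK}, and a rectangulation with a given adjacency structure can be found in linear time~\cite{He}. If adjacencies may change by sliding along segments, then every rectangulation can take on any areas~\cite{WKC,EMSV}. Together, however, the two requirements can be incompatible, as Rinsma showed~\cite{Rinsma}.

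Eppstein, Mumford, Speckmann, and Verbeek~\cite{EMSV} determined the rectangulations for which no conflict ever arises. They proved that a rectangulation is \emph{area-universal} if and only if it is \emph{one-sided}, which means that each of its segments is a full side of some rectangle. They also gave an algorithm that searches for a one-sided rectangulation with given adjacencies in time $2^{O(K^2)}n^{O(1)}$, where the parameter $K$ counts vertices of degree four in the pieces of a decomposition along separating 4-cycles. Felsner, Nathenson, and T\'oth~\cite{FNT} gave a polynomial algorithm for the smaller class of rectangulations that are both one-sided and guillotine. For given areas, Biedl and Gen\c{c}~\cite{BG} proved NP-hardness for cartograms made of octagons, and for rectangular cartograms surrounded by a ``sea'' of arbitrary shape.

One-sided rectangulations are also a natural combinatorial class. In the framework of Asinowski, Cardinal, Felsner, and Fusy~\cite{ACFF}, they are the rectangulations whose weak poset is a chain. These authors encode them by quadrant walks and bound their growth rate by $\frac12(7+\sqrt{17})$. They conclude that only an exponentially small fraction of the irreducible triangulations have an area-universal dual. Our starting point is the problem of recognizing this fraction. It is the first of two questions left open in~\cite{EMSV}, and to our knowledge both have remained open since.

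\begin{quote}
\begin{enumerate}
\item Can one decide in polynomial time whether a graph is the dual of an area-universal rectangulation, or is this NP-complete?
\item Can one decide in polynomial time whether a graph with given weights has a rectangular cartogram?
\end{enumerate}
\end{quote}

\paragraph{Our results.}
We answer both questions. For the first one we also determine the exact order of the exponent in the running time, assuming the Exponential Time Hypothesis (ETH).

\begin{theorem}\label{thm:universal}
It is NP-complete to decide whether an irreducible triangulation of the 4-gon has an area-universal rectangular dual. On $n$ vertices the problem can be solved in time $2^{O(\sqrt n)}$, but not in time $2^{o(\sqrt n)}$ unless ETH fails.

Both hardness statements hold when all inner vertices have degree at most $8$. They also hold for deciding whether an abstract graph of maximum degree $8$ is the contact graph of an area-universal rectangulation, with no embedding or corners prescribed.
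\end{theorem}

\begin{theorem}\label{thm:cartogram}
It is NP-hard to decide whether an irreducible triangulation of the 4-gon, with positive integer weights written in binary, has a rectangular cartogram. This holds for triangulations of bounded pathwidth. Deciding whether there is a guillotine rectangular cartogram is NP-complete.
\end{theorem}

The rectangular duals of a triangulation are the solutions of a flow problem, in which each rectangle has to collect four corners~\cite{Fusy}. The main step towards Theorem~\ref{thm:universal} is a parity argument: under one-sidedness, a single diagonal in a square grid forces one of its two ends to spend \emph{all four} of its corners next to it. This binary choice cannot be expressed by flows, and it suffices to encode satisfiability. In the other direction we build rectangulations from height functions. Three standard tools enter the reduction: Lichtenstein's crossover formula~\cite{Lichtenstein}, a variant of the AND/OR constraint graphs of Hearn and Demaine~\cite{HD}, and the height function of the six-vertex model~\cite{Beijeren}.

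Theorem~\ref{thm:cartogram} has an independent proof. A nested sequence of binary choices determines the shape of one rectangle, and five very thin rectangles along the border test this shape.

\medskip

The paper is organized as follows. Section~\ref{sec:basics} contains the definitions, the description of rectangular duals by corners, and the algorithm. In Section~\ref{sec:boards} we study the grid-like triangulations used in the reduction, and in Section~\ref{sec:reduction} we complete the proof of Theorem~\ref{thm:universal}. Section~\ref{sec:cartograms} proves Theorem~\ref{thm:cartogram}. The table summarizes the resulting picture.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Areas to be realized & Complexity, for given adjacencies & Where \\ \hline
none & linear time & \cite{He} \\ \hline
all at once & \textbf{NP-complete}; time $2^{\Theta(\sqrt n)}$ under ETH & Sections~\ref{sec:algorithm}, \ref{sec:boards}, \ref{sec:reduction} \\ \hline
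one given list & \textbf{NP-hard}, even for bounded pathwidth & Section~\ref{sec:cartograms} \\ \hline
\end{tabular}
\end{center}

\section{Definitions and basics}\label{sec:basics}

\subsection{Rectangulations and their duals}

All rectangulations in this paper are \emph{generic}: no four rectangles share a point. A \emph{junction} is a point shared by three rectangles. Two of them have a corner there, and the third is \emph{flat} there. A \emph{segment} is a maximal line segment made of sides of rectangles and not lying on the outer boundary. Its \emph{neighbors} are the perpendicular segments that end on it. A rectangulation is \emph{guillotine} if it is a single rectangle, or if some segment cuts it into two guillotine rectangulations.

Two rectangles are \emph{adjacent} if they share a piece of boundary of positive length, which we call their \emph{wall}. This relation defines the \emph{contact graph}. The \emph{extended contact graph} has four more vertices $\sW,\sN,\sE,\sS$, which stand for the left, top, right, and bottom sides. They form the outer cycle, and each is joined to the rectangles that touch its side. This plane graph is an \emph{irreducible triangulation of the 4-gon}: it is simple, its inner faces are triangles, and each of its 3-cycles bounds a face. A \emph{rectangular dual} of such a triangulation $T$ is a rectangulation whose extended contact graph is $T$.

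If the inner vertices of $T$ carry positive weights, a \emph{rectangular cartogram} is a rectangular dual whose areas are proportional to the weights. By an affine map we may always assume that it fills the unit square.

\subsection{One-sided rectangulations}

Two rectangulations are \emph{strongly equivalent} if a bijection between their rectangles preserves the adjacencies together with their directions. A rectangulation is \emph{area-universal} if, for all positive weights, some strongly equivalent rectangulation has these areas. It is \emph{one-sided} if no segment has neighbors on both sides.

\begin{theorem}[Eppstein, Mumford, Speckmann, and Verbeek~\cite{EMSV}]\label{thm:emsv}
A rectangulation is area-universal if and only if it is one-sided.
\end{theorem}

We use a local form of this condition. A rectangle \emph{owns} one of its walls if it has a corner at both ends of that wall.

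\begin{lemma}\label{lem:owner}
A rectangulation is one-sided if and only if every wall has an owner.
\end{lemma}

\begin{proof}
If a segment has no neighbor on one side, then every wall on it is a full side of a rectangle lying on the other side. If a segment has neighbors on both sides, then two consecutive neighbors are on opposite sides. Consider the wall between these two junctions. One of its rectangles is flat at the first junction and the other is flat at the second, so it has no owner.
\end{proof}

The next observation does not refer to an embedding of the contact graph.

\begin{observation}\label{obs:corners}
The junctions of a rectangulation correspond bijectively to the triangles of its contact graph. If every edge at a vertex $v$ lies in two triangles, then the rectangle $v$ has a corner at exactly four of these triangles.
\end{observation}

\begin{proof}
Three pairwise intersecting axis-parallel rectangles have a common point, which gives the first statement. If $v$ touched the outer boundary, one of its walls would end there, and the corresponding edge would lie in at most one triangle. Hence all four corners of $v$ are junctions.
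\end{proof}

\subsection{Corner assignments}

Let $T$ be an irreducible triangulation of the 4-gon. A \emph{corner assignment} gives corners to inner vertices in the inner faces of $T$, according to the following rules.
\begin{itemize}
\item In a face with three inner vertices, exactly two of them have a corner. The third is called flat.
\item In a face with an outer vertex, all inner vertices have a corner.
\item Every inner vertex has exactly four corners in total.
\end{itemize}
The assignment is \emph{one-sided} if every edge between inner vertices has an endpoint with a corner in both incident faces. Corner assignments are essentially the orientations of the angular graph studied by Fusy~\cite{Fusy}.

\begin{proposition}\label{prop:assignment}
$T$ has a one-sided rectangular dual if and only if it has a one-sided corner assignment.
\end{proposition}

\begin{proof}
A rectangular dual induces a corner assignment. By Lemma~\ref{lem:owner}, it suffices to show that every corner assignment is induced in this way.

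We use Tamassia's theorem~\cite{Tamassia} in the following form. Suppose that the angles of a connected plane graph are given values in $\{\frac\pi2,\pi,\frac{3\pi}2\}$ that sum to $2\pi$ at every vertex. Suppose also that the sum of $\pi-(\text{angle})$ is $2\pi$ in every inner face and $-2\pi$ in the outer face. Then the graph has a planar drawing with horizontal and vertical straight edges that realizes these angles.

Apply this to the graph whose vertices are the inner faces of $T$, two of them being joined if they share an edge. Its inner faces correspond to the inner vertices of $T$. Give the value $\frac\pi2$ to the corners, the value $\frac{3\pi}2$ to the outer angles at the four vertices of degree two, and the value $\pi$ to all other angles. In the resulting drawing the outer boundary and all inner faces are rectangles, and they form a rectangular dual of $T$ with the given corners.
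\end{proof}

\subsection{A subexponential algorithm}\label{sec:algorithm}

\begin{proposition}\label{prop:algorithm}
For an irreducible triangulation of the 4-gon with $n$ vertices, one can find a one-sided corner assignment, or report that none exists, in time $2^{O(\sqrt n)}$.
\end{proposition}

\begin{proof}
Around each inner vertex, number the faces clockwise from an arbitrary first face. Attach a variable to each inner face $f$. It records which vertices have a corner in $f$. For each inner vertex $v$ of $f$, it also records a number in $\{0,\dots,4\}$, namely the number of corners of $v$ in the faces up to $f$. The correctness of these counters, their final value $4$, and one-sidedness are all conditions on one face or on two faces sharing an edge. We obtain a constraint satisfaction problem with $O(n)$ variables, bounded domains, and a planar constraint graph. Such a problem is solved in time $2^{O(\sqrt n)}$ by recursively trying all values on a planar separator~\cite{LT}.
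\end{proof}

\section{Boards}\label{sec:boards}

\subsection{Boards and selections}

Tile the plane by unit squares centered at the points of $\Z^2$. We call them \emph{cells} and name each by its center. The vertices of this tiling are \emph{posts} and its edges are \emph{rods}. Two cells are \emph{neighbors} if they share a rod.

A \emph{board} $\bc$ is a square block of cells, some of which are \emph{switches}; the others are \emph{open}. Each switch has a chosen diagonal, whose two ends are its \emph{terminals}. We require that
\begin{center}
\textbf{no two switches share a post, and no switch touches the boundary of the block.}
\end{center}
The graph $G(\bc)$ consists of the posts and rods of the block, the chosen diagonals, and, in each open cell, a \emph{center} joined to the four posts of the cell. Its maximum degree is at most $8$. We obtain $T(\bc)$ by adding the outer cycle $\sW\sN\sE\sS$ and joining each outer vertex to all posts on its side of the block. Every triangle of $G(\bc)$ lies within a cell, and $T(\bc)$ is an irreducible triangulation of the 4-gon.

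A \emph{selection} chooses one terminal in each switch. It is \emph{admissible} if
\begin{enumerate}
\item[(S1)] no rod joins two selected terminals, and
\item[(S2)] no interior post that lies on no switch is joined by rods to three selected terminals.
\end{enumerate}

\subsection{From rectangulations to selections}

\begin{lemma}\label{lem:sound}
If $G(\bc)$ is the contact graph of a one-sided rectangulation, then $\bc$ has an admissible selection.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:owner} and Observation~\ref{obs:corners} throughout. Each center and each interior post has exactly four corners. A center lies in only four triangles, so it has a corner in all of them. Hence, in a triangle of an open cell, exactly one of the two posts has a corner. For a rod between two open cells this gives the following.
\begin{equation}\label{eq:pairs}
\text{Its owner has a corner in both adjacent triangles, and its other end has none.}
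\end{equation}
In particular, an interior post that lies on no switch owns exactly two of its rods.

In each switch, select an owner of the diagonal. Consider a switch with selected terminal $u$, other terminal $v$, and remaining posts $w$ and $w'$. All other cells at these four posts are open.

We claim that $u$ owns the rod $uw$. Let $\tau$ be the triangle $uvw$, and let $\alpha$ and $\beta$ be the triangles on the other side of $uw$ and $vw$, respectively. Suppose that $u$ does not own $uw$. Then $w$ owns it, and so has corners in $\tau$ and $\alpha$. Since $u$ also has a corner in $\tau$, the vertex $v$ is flat in $\tau$ and does not own $vw$. So $w$ owns $vw$ and has a corner in $\beta$. The remaining triangles at $w$ are adjacent to its two other rods, and by~\eqref{eq:pairs} they give $w$ an even number of corners. Thus $w$ has an odd number of corners, a contradiction.

By symmetry $u$ also owns $uw'$. The four triangles adjacent to $uw$ and $uw'$ use up all corners of $u$. Therefore a selected terminal owns no rod except the two sides of its switch.

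A rod between two selected terminals is not a side of any switch, so it would have no owner. This proves (S1). A post as in (S2) would own three rods, which we have excluded.
\end{proof}

\subsection{From height functions to rectangulations}

Let $u$ be a terminal. Two of the cells at $u$ are neighbors of its switch. Standing at $u$ and looking along the diagonal, denote by $u^+$ the one on the left and by $u^-$ the one on the right.

A \emph{height function} for a selection is a function $h\colon\Z^2\to\Z$ with the following properties.
\begin{enumerate}
\item[(H1)] Its values on neighboring cells differ by at most $1$.
\item[(H2)] It vanishes on all cells that touch the boundary of the board or lie outside the board.
\item[(H3)] $h(u^+)-h(u^-)=2$ for every selected terminal $u$.
\end{enumerate}

\begin{lemma}\label{lem:complete}
If some selection of $\bc$ has a height function, then $T(\bc)$ has a one-sided rectangular dual.
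\end{lemma}

\begin{proof}
Let $\hat h(x,y)$ be the one of the two numbers $h(x,y)$ and $h(x,y)+1$ that is congruent to $x+y$ modulo $2$. On neighboring cells the values of $\hat h$ have an odd difference of absolute value at most $2$, so they differ by exactly $1$. Orient every rod of the plane so that the larger value is on its left. This orientation has three properties.
\begin{itemize}
\item Every post has two outgoing rods, because $\hat h$ goes up twice and down twice around it.
\item At a post on the boundary of the board, the two outgoing rods are collinear. Indeed, by (H2) the values of $\hat h$ around it are $0,1,0,1$.
\item At a selected terminal $u$, the two sides of the switch are outgoing. Indeed, $u^+$ and $u^-$ have coordinate sums of equal parity, so $\hat h(u^+)-\hat h(u^-)=2$, and the value on the switch lies between these two.
\end{itemize}

We now assign corners. In a triangle of an open cell, the head of its rod is flat. In a triangle $uvw$ of a switch, where $u$ is the selected terminal and $v$ is the other terminal, the head of the rod $vw$ is flat. In both cases the posts with a corner in the triangle are exactly the tails of its rods. So, within the board, a post has one corner for each pair consisting of an outgoing rod and a cell of the board containing that rod.

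Every center and every interior post thus has four corners. Consider a boundary post that is not a corner of the board. It has two corners in faces with an outer vertex. It has two more, either from two outgoing boundary rods or from one outgoing interior rod. A post at a corner of the board has three corners in faces with an outer vertex, and one more from its unique outgoing boundary rod. Hence we have a corner assignment.

It is one-sided: a rod is owned by its tail, an edge at a center by the center, and a diagonal by its selected terminal. Now apply Proposition~\ref{prop:assignment}.
\end{proof}

\section{The reduction from satisfiability}\label{sec:reduction}

\subsection{Networks}

A \emph{network} is a graph whose nodes have degree $2$ or $3$. Nodes of degree $2$ are \emph{joints}. Each node of degree $3$ is either a \emph{clause} or a \emph{fork}, and one of its edges is called its \emph{stem}. An orientation of the edges is \emph{legal} if
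\begin{itemize}
\item every joint and every clause has an outgoing edge, and
\item at every fork whose stem is incoming, the two other edges are outgoing.
\end{itemize}
A network is \emph{satisfiable} if it has a legal orientation.

Turning an incoming edge into an outgoing one never violates the condition at a node. It follows that inserting or suppressing joints does not affect satisfiability. Indeed, in a legal orientation of a path of joints, at least one of the two end edges points to its end of the path, and the whole path can be oriented in that direction.

A network is \emph{tidy} if it is a subgraph of the square grid on $\Z^2$ and satisfies the following.
\begin{enumerate}
\item[(N1)] The stem of every clause or fork is perpendicular to its two other edges.
\item[(N2)] The stem of every clause leads to a joint with collinear edges, called its \emph{relay}. The two grid neighbors of the relay that are not on this line are not nodes.
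\item[(N3)] The two edges of every other joint are perpendicular.
\item[(N4)] Any two clauses are at distance at least $10$.
\end{enumerate}

\begin{lemma}\label{lem:tidy}
From a 3-CNF formula with $m$ variables and clauses, one can construct in polynomial time a tidy network in a square of side $O(m)$ that is satisfiable if and only if the formula is.
\end{lemma}

\begin{proof}
\emph{Step 1: a planar formula.} This step is standard. We may assume that all clauses have two or three literals. To \emph{split} a variable means to replace it by one copy for each occurrence (and at least two copies), tied together by a cycle of implications. After splitting all variables, the incidence graph has maximum degree $3$ and $O(m)$ vertices. It can therefore be drawn along grid lines, with crossings, in a square of side $O(m)$.

Lichtenstein~\cite{Lichtenstein} gives a fixed formula, with clauses of two or three literals and a plane incidence graph, that has four variables $a,b,a',b'$ in this order on its outer face. An assignment of these four extends to a satisfying assignment exactly when $a=a'$ and $b=b'$. At each crossing, subdivide both edges by a new variable and an implication, and insert this formula. Then split all variables again, following the cyclic order of their edges.

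Each of these replacements has bounded size and takes place near one grid point. After refining the grid by a constant factor, we have an equisatisfiable formula whose incidence graph is drawn along grid lines without crossings, in a square of side $O(m)$. Every variable occurs two or three times, and with both signs.

\emph{Step 2: a network.} Regard this incidence graph as a network. Vertices of degree $2$ are joints, and clauses with three literals are clauses, with arbitrary stems. A variable with three occurrences is a fork, whose stem is the occurrence with the minority sign. Read an edge directed from a clause to a variable as the claim that the literal is true. An orientation is legal exactly when each clause makes a claim and no two claims contradict each other. Hence the network is satisfiable if and only if the formula is. Delete the components that consist only of joints, which are always satisfiable, and suppress all other joints.

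\emph{Step 3: a tidy drawing.} Scale the drawing by a large constant. Replace each fork and each clause by the corresponding piece in Figure~\ref{fig:pieces}. We call the three free ends of a piece its \emph{ports}. A \emph{corridor} is a union of unit squares of the grid, connected through their sides. Following the scaled drawing, we join the ports in pairs by corridors that have no grid point in common. The corridors start with the shaded squares, and apart from the ports they avoid the pieces and the grid neighbors of the relays. A box of bounded size around each piece gives enough room to lead the three corridors around it, so that the intended edge becomes the stem.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\begin{scope}
\fill[gray!25] (-2,0) rectangle (-1,1);
\fill[gray!25] (1,0) rectangle (2,1);
\fill[gray!25] (0,-2) rectangle (1,-1);
\draw[thick] (-1,0)--(1,0) (0,0)--(0,-1);
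\fill (0,0) circle (0.17);
\foreach \p in {(-1,0),(1,0),(0,-1)} \draw[fill=white] \p circle (0.11);
\node at (0,-3.7) {fork};
\end{scope}
\begin{scope}[shift={(7,0)}]
\fill[gray!25] (-2,0) rectangle (-1,1);
\fill[gray!25] (1,0) rectangle (2,1);
\fill[gray!25] (0,-3) rectangle (1,-2);
\draw[thick] (-1,0)--(1,0) (0,0)--(0,-2);
\fill (-0.17,-0.17) rectangle (0.17,0.17);
\fill (0,-1) circle (0.08);
\node[left] at (0,-1) {\small relay};
\foreach \p in {(-1,0),(1,0),(0,-2)} \draw[fill=white] \p circle (0.11);
\node at (0,-3.7) {clause};
\end{scope}
\begin{scope}[shift={(14,-0.5)}]
\draw[thick] (-1,0) rectangle (1,1);
\draw[thick] (0,1)--(0,2) (0,0)--(0,-2);
\fill (0,1) circle (0.17);
\fill (-0.17,-0.17) rectangle (0.17,0.17);
\foreach \p in {(0,-1),(-1,0),(1,0),(-1,1),(1,1)} \fill \p circle (0.08);
\foreach \p in {(0,2),(0,-2)} \draw[fill=white] \p circle (0.11);
\node at (0,-3.2) {parity piece};
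\end{scope}
\end{tikzpicture}
\caption{The pieces in the proof of Lemma~\ref{lem:tidy}. Large discs are forks, black squares are clauses, and white discs are ports.}
\label{fig:pieces}
\end{figure}

It remains to draw in each corridor a path that turns at every point, including its two ports. The grid has two opposite orientations in which, at every point, the horizontal edges are both incoming and the vertical edges both outgoing, or vice versa. In either of them, a directed path turns at every point. Also, every unit square is a directed cycle, so every corridor is strongly connected.

Let $p$ and $q$ be the ports of a corridor, and let $e_p$ and $e_q$ be the edges of the pieces at these ports. Take the orientation in which $e_p$ enters $p$. If $e_q$ leaves $q$, any simple directed path from $p$ to $q$ in the corridor will do.

Otherwise, interrupt the corridor, far from all other pieces, by a \emph{parity piece} (Figure~\ref{fig:pieces}). Up to rotation and translation, it has a fork at $(0,1)$ and a clause at $(0,0)$, joined by two paths through $(\pm1,1)$ and $(\pm1,0)$. The relay is at $(0,-1)$ and the ports are at $(0,\pm2)$. Shifting the piece by one unit if necessary, we may assume that its edge at the first port leaves that port, so the first half of the corridor can be routed. The second port is at distance $4$ on the same line, so its edge also leaves it. In the opposite orientation this edge enters the second port and $e_q$ leaves $q$. So the second half can be routed too.

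Finally, a parity piece behaves like a joint. If the stem of its fork is incoming, then both paths end with an edge into the clause. The stem of the clause is then outgoing, and the last edge leaves the piece. This orientation is legal. If the stem of the fork is outgoing, we can direct all inner edges of the piece towards the fork, whatever the direction of the last edge. So the only constraint is that the two outer edges do not both point into the piece.
\end{proof}

\subsection{The board of a network}

Let $\nc$ be a tidy network, and put $\varphi(i,j)=(2i+2j,\,2j-2i)$. The \emph{hub} of a node $x$ is the cell $\varphi(x)$. For each edge $xy$ of $\nc$, the cell halfway between the two hubs has two odd coordinates and shares one post with each hub. Make this cell a switch, with these two posts as terminals. We call them the \emph{terminal at $x$} and the \emph{terminal at $y$}.

We then \emph{displace} one switch at every clause; see Figure~\ref{fig:clause}. Translate the plane and rotate it by a multiple of $90^\circ$ so that the clause has hub $(0,0)$ and its relay has hub $(2,-2)$. This preserves the lattice $\varphi(\Z^2)$, as well as left and right. The switches of the two other edges of the clause are $A=(1,1)$ and $C=(-1,-1)$, and the second switch at the relay is $F=(3,-3)$. Move the switch of the stem, with its terminals, from $(1,-1)$ to $D=(2,-1)$. We name the following posts:
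\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
$a=(\frac12,\frac12)$, $a'=(\frac32,\frac32)$ & the terminals of $A$,\\
$c=(-\frac12,-\frac12)$ & the terminal of $C$ at the clause,\\
$d=(\frac32,-\frac12)$, $d'=(\frac52,-\frac32)$ & the terminals of $D$ at the clause and at the relay,\\
$f=(\frac52,-\frac52)$ & the terminal of $F$ at the relay,\\
$z=(\frac12,-\frac12)$ & a post that now lies on no switch.
\end{tabular}
\end{center}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \x/\y in {1/1,-1/-1,2/-1,3/-3} \fill[gray!30] (\x-0.5,\y-0.5) rectangle (\x+0.5,\y+0.5);
\foreach \x in {-1.5,-0.5,0.5,1.5,2.5,3.5,4.5} \draw[gray!70] (\x,-3.5)--(\x,2.5);
\foreach \y in {-3.5,-2.5,-1.5,-0.5,0.5,1.5,2.5} \draw[gray!70] (-1.5,\y)--(4.5,\y);
\draw[thick] (0.5,0.5)--(1.5,1.5) (-0.5,-0.5)--(-1.5,-1.5) (1.5,-0.5)--(2.5,-1.5) (2.5,-2.5)--(3.5,-3.5);
\draw[line width=2pt] (-0.5,-0.5)--(1.5,-0.5) (0.5,-0.5)--(0.5,0.5) (2.5,-1.5)--(2.5,-2.5);
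\foreach \p in {(0.5,0.5),(1.5,1.5),(-0.5,-0.5),(-1.5,-1.5),(1.5,-0.5),(2.5,-1.5),(2.5,-2.5),(3.5,-3.5)} \fill \p circle (0.09);
\draw[fill=white] (0.5,-0.5) circle (0.1);
\node at (0.77,1.23) {\small $A$}; \node at (-0.77,-1.23) {\small $C$};
\node at (2.23,-0.77) {\small $D$}; \node at (3.23,-2.77) {\small $F$};
\node at (0.3,0.7) {$a$}; \node at (1.75,1.73) {$a'$}; \node at (-0.7,-0.3) {$c$};
\node at (1.68,-0.25) {$d$}; \node at (2.77,-1.3) {$d'$}; \node at (2.3,-2.77) {$f$};
\node at (0.5,-0.8) {$z$};
\node at (0,0) {\tiny $(0,0)$}; \node at (2,-2) {\tiny $(2,-2)$};
\node at (2,2.15) {\tiny $(2,2)$}; \node at (4,0) {\tiny $(4,0)$};
\end{tikzpicture}
\caption{The switches at a clause and at its relay. The centers of the open cells are not drawn.}
\label{fig:clause}
\end{figure}

Cells with two odd coordinates have no post in common. The only such cells that touch $D$ are $(1,-1)$ and $(3,-1)$. The first is no longer a switch. The second is not a switch either, since $(4,0)$ is not a hub by (N2). Together with (N4), this shows that no two switches share a post. Let $\bc(\nc)$ be a board with these switches that leaves a margin of ten cells around them.

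We identify the orientations of $\nc$ with the selections of $\bc(\nc)$ by selecting, for each edge, the terminal at its head.

\begin{lemma}\label{lem:legal}
An admissible selection of $\bc(\nc)$ is a legal orientation of $\nc$.
\end{lemma}

\begin{proof}
At a fork, or at a joint other than a relay, the terminals of two perpendicular edges are the ends of a side of the hub. By (S1), these edges are not both incoming. By (N1) and (N3), this is the required condition at such nodes. At a relay, the terminals $d'$ and $f$ are joined by a rod, and (S1) applies again. At a clause, the post $z$ is joined by rods to $a$, $c$, and $d$. By (S2), these are not all selected.
\end{proof}

\begin{lemma}\label{lem:height}
If $\nc$ is satisfiable, then some selection of $\bc(\nc)$ has a height function.
\end{lemma}

\begin{proof}
Take a legal orientation. If a clause has several outgoing edges, reverse all but one of them. The orientation stays legal, and now every clause has exactly one outgoing edge. Consider the corresponding selection.

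Call a cell \emph{even} or \emph{odd} according to the sum of its coordinates. Neighbors have opposite parities. Every odd cell is a neighbor of exactly one cell of $\varphi(\Z^2)$, and we say that it \emph{belongs} to that cell. If $u$ is the terminal of an undisplaced switch at a node $x$, then $u^+$ and $u^-$ are odd cells that belong to the hub of $x$.

For every selected terminal $u$ of an undisplaced switch, put $h(u^+)=1$ and $h(u^-)=-1$. Put $h=0$ on all other cells. These assignments do not conflict. Indeed, since the orientation is legal, two such terminals at the same node are opposite corners of its hub, and so they use four different cells. The function $h$ vanishes on even cells and takes values in $\{-1,0,1\}$, so it satisfies (H1). It also satisfies (H2), and it satisfies (H3) except at the displaced switches.

We now correct $h$ near each clause. By (N4), the corrections do not interact. In the coordinates of Figure~\ref{fig:clause}, the relevant cells are as follows.
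\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccc}
$u$ & $a$ & $a'$ & $c$ & $d$ & $d'$ & $f$\\ \hline
$u^+$ & $(0,1)$ & $(2,1)$ & $(0,-1)$ & $(2,0)$ & $(2,-2)$ & $(3,-2)$\\
$u^-$ & $(1,0)$ & $(1,2)$ & $(-1,0)$ & $(1,-1)$ & $(3,-1)$ & $(2,-3)$
\end{tabular}
\end{center}

\emph{Case 1: the stem is outgoing.} Then $d'$ is selected, and $f$ is not. Set $h(2,-2)=1$ and $h(3,-1)=-1$, which gives (H3) at $d'$. Only even cells have changed, so (H3) still holds at the other terminals. All neighbors of the two changed cells belong to $(2,-2)$ or to $(4,0)$. They have value $0$, so (H1) is preserved.

\emph{Case 2: the edge of $C$ is outgoing.} Then $a$ and $d$ are selected, and $c$ is not. Set $h(1,-1)=-2$, and give the value $-1$ to the four neighbors of this cell. Since $h(2,0)=0$, this gives (H3) at $d$. The neighbor $(1,0)=a^-$ had the value $-1$ already. The neighbors $(0,-1)$, $(1,-2)$, and $(2,-1)$ are not of the form $u^\pm$ for any selected $u$. So (H3) still holds at the other terminals. All other cells next to these four are even and have value $0$, so (H1) is preserved.

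\emph{Case 3: the edge of $A$ is outgoing.} Then $c$, $d$, and $a'$ are selected, and $a$ is not. Set $h(2,0)=2$, and give the value $1$ to the four neighbors of this cell. Since $h(1,-1)=0$, this gives (H3) at $d$. The neighbor $(2,1)=(a')^+$ had the value $1$ already. The neighbors $(1,0)$, $(2,-1)$, and $(3,0)$ are not of the form $u^\pm$ for any selected $u$. We conclude as in Case~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

By Theorem~\ref{thm:emsv}, we may replace ``area-universal'' by ``one-sided''. Both problems in the statement are in NP, since a rectangulation with $n$ rectangles is strongly equivalent to one with coordinates in $\{0,\dots,n\}$. The algorithm is given by Propositions~\ref{prop:assignment} and~\ref{prop:algorithm}.

Given a 3-CNF formula with $m$ variables and clauses, let $\nc$ be the network of Lemma~\ref{lem:tidy}, and let $\bc=\bc(\nc)$. The following statements are equivalent.
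\begin{enumerate}
\item[(1)] The formula is satisfiable.
\item[(2)] $T(\bc)$ has a one-sided rectangular dual.
\item[(3)] $G(\bc)$ is the contact graph of a one-sided rectangulation.
\end{enumerate}
Indeed, (1) implies (2) by Lemmas~\ref{lem:height} and~\ref{lem:complete}, and (2) trivially implies (3). Finally, (3) implies (1) by Lemmas~\ref{lem:sound} and~\ref{lem:legal}. This proves NP-hardness in both versions.

The board has $O(m^2)$ cells. An algorithm with running time $2^{o(\sqrt n)}$ would therefore decide 3-SAT in time $2^{o(m)}$. This contradicts ETH, by the sparsification lemma of Impagliazzo, Paturi, and Zane~\cite{IPZ}. \qed

\section{Rectangular cartograms}\label{sec:cartograms}

We reduce from the NP-complete problem \textsc{Partition}~\cite{Karp}. We are given positive integers $s_1,\dots,s_k$ with even sum $2\sigma$, and we ask for a set $I\subseteq\{1,\dots,k\}$ with $s(I)=\sigma$, where $s(I)=\sum_{i\in I}s_i$. Let $\bar I$ denote the complement of $I$, and put
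\[
\varepsilon=\frac1{16\sigma^2},\qquad \rho_i=1+\varepsilon s_i\in\big(1,\tfrac98\big],\qquad P_I=\prod_{i\in I}\rho_i .
\]
Since $e^t\le 1+t+t^2$ for $0\le t\le1$, we have
\begin{equation}\label{eq:product}
1+\varepsilon s(I)\ \le\ P_I\ \le\ 1+\varepsilon s(I)+\tfrac{\varepsilon}{4}\ \le\ 2 .
\end{equation}

\subsection{The core}

Put $a_k=\frac14$ and $a_{i-1}=\rho_ia_i/4$. For every set $I$ we define a rectangulation $\cc_I$ of the unit square; see the unshaded part of Figure~\ref{fig:cartogram}.

The right half consists of two columns $p'$ and $p$ of area $\frac14$ each, with $p$ on the right. The upper left quarter consists of two rows $q'$ and $q$ of area $\frac18$ each, with $q$ on top. The remaining square is the block $B_k$.

For $i=k,\dots,1$, the block $B_i$ has area $a_i$ and is divided into four parts:
\begin{itemize}
\item the block $B_{i-1}$ at the bottom left, of area $a_{i-1}$;
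\item rectangles $u_i$ at the top left and $v_i$ at the bottom right, each of area $a_{i-1}$;
\item a rectangle $w_i$ at the top right, of area $(4/\rho_i-3)\,a_{i-1}$.
\end{itemize}
If $i\in I$, a vertical cut separates $B_{i-1}$ and $u_i$ from $v_i$ and $w_i$. If $i\notin I$, a horizontal cut separates $B_{i-1}$ and $v_i$ from $u_i$ and $w_i$. The last block $B_0$ is a single rectangle $r$.

For $i\in I$, the block $B_{i-1}$ takes the fraction $\rho_i/2$ of the width of $B_i$ and the fraction $\frac12$ of its height. The rectangle $v_i$ takes the fraction $\rho_i/(4-2\rho_i)>\frac12$ of the height, so it is adjacent to $u_i$. For $i\notin I$ the same holds with the two directions exchanged. In both cases the top side of $B_{i-1}$ lies on $u_i$ and its right side lies on $v_i$. Hence all the $\cc_I$ have the same extended contact graph, which we call the \emph{core}. In $\cc_I$, the rectangle $r$ has
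\begin{equation}\label{eq:dims}
\text{width }\ 2^{-k-1}P_I\qquad\text{and height }\ 2^{-k-1}P_{\bar I}.
\end{equation}

\begin{lemma}\label{lem:core}
Let $\rc$ be a rectangulation whose rectangles have the adjacencies of the core, including those with the four sides. Their areas are arbitrary. Then $\rc$ is obtained by the same sequence of cuts as some $\cc_I$.
\end{lemma}

\begin{proof}
Only $p$ touches the right side, so $p$ is a full column. Its only adjacent rectangle is $p'$, which is therefore a full column too. In the same way, $q$ and $q'$ are full rows of the remainder. What is left is a rectangle $B_k$.

Suppose that $B_i$ is a rectangle, and rescale it to the unit square. The adjacencies show that its top side is touched exactly by $u_i$ and $w_i$, and its right side exactly by $w_i$ and $v_i$. Moreover, $u_i$ touches its left side and $v_i$ touches its bottom side. So we can write
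\[
w_i=[x_1,1]\times[y_1,1],\qquad u_i=[0,x_1]\times[y_0,1],\qquad v_i=[x_0,1]\times[0,y_1].
\]
As $u_i$ and $v_i$ are adjacent, either $x_0=x_1$ and $y_0<y_1$, or $y_0=y_1$ and $x_0<x_1$. These are the vertical and the horizontal cut. In both cases the remainder is the rectangle $B_{i-1}=[0,x_0]\times[0,y_0]$, and we continue by induction.
\end{proof}

\subsection{The slivers}

We add five \emph{slivers} to the core, as in Figure~\ref{fig:cartogram}. A new row along the whole bottom side consists of $o,b_1,b_2$, from left to right. A new column on the left, standing on $o$, consists of $c_1,c_2$, from bottom to top. The walls $ob_1$ and $b_1b_2$ end on the bottom side of $r$, and the wall $c_1c_2$ ends on the left side of $r$. Let $T$ be the resulting extended contact graph. We will use that four of its vertices have degree four:
\[
b_1\sim \sS,\,o,\,r,\,b_2;\qquad c_1\sim \sW,\,o,\,r,\,c_2;\qquad p\sim \sN,\,\sE,\,b_2,\,p';\qquad q\sim \sN,\,c_2,\,q',\,p'.
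\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,0) rectangle (6,0.45);
\fill[gray!25] (0,0) rectangle (0.45,6);
\draw[thick] (0,0) rectangle (6,6);
\draw[thick] (0,0.45)--(6,0.45) (0.45,0.45)--(0.45,6);
\draw[thick] (0.8,0)--(0.8,0.45) (1.45,0)--(1.45,0.45) (0,1.2)--(0.45,1.2);
\draw[thick] (4.2,0.45)--(4.2,6) (5.1,0.45)--(5.1,6) (0.45,4.2)--(4.2,4.2) (0.45,5.1)--(4.2,5.1);
\draw[thick] (3,0.45)--(3,4.2) (0.45,2.7)--(3,2.7) (3,3.2)--(4.2,3.2);
\draw[thick] (0.45,1.7)--(3,1.7) (1.8,0.45)--(1.8,1.7) (2.2,1.7)--(2.2,2.7);
\node at (0.4,0.21) {\small $o$}; \node at (1.13,0.22) {\small $b_1$}; \node at (3.7,0.22) {\small $b_2$};
\node at (0.24,0.82) {\small $c_1$}; \node at (0.24,3.6) {\small $c_2$};
\node at (1.12,1.07) {$r$}; \node at (2.4,1.07) {$v_1$}; \node at (1.3,2.2) {$u_1$}; \node at (2.6,2.2) {$w_1$};
\node at (1.7,3.45) {$u_2$}; \node at (3.6,1.8) {$v_2$}; \node at (3.6,3.7) {$w_2$};
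\node at (4.65,3.2) {$p'$}; \node at (5.55,3.15) {$p$}; \node at (2.3,4.65) {$q'$}; \node at (2.3,5.55) {$q$};
\end{tikzpicture}
\caption{The core and the slivers (shaded) for $k=2$ and $I=\{2\}$, not to scale.}
\label{fig:cartogram}
\end{figure}

To define the weights, put
\[
\theta=2^{-k-1}\big(1+\varepsilon(\sigma-\tfrac12)\big),\qquad \alpha=\frac{a_0}4,\qquad \kappa=\frac{\varepsilon}{100k},\qquad \delta=\kappa\alpha^2 .
\]
A core rectangle gets $(1-\delta)^2$ times its area in $\cc_I$. The slivers get the following weights.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$o$ & $b_1$ & $b_2$ & $c_1$ & $c_2$\\ \hline
$2\delta^2$ & $\theta\delta$ & $(1-\theta-2\delta)\delta$ & $\theta\delta(1-\delta)$ & $(1-\theta)\delta(1-\delta)$
\end{tabular}
\end{center}
The weights are positive, sum to $1$, and are rational numbers of polynomial bit length. Every core rectangle has area at least $\frac59a_0$ in $\cc_I$, so its weight is at least $\alpha$. Note also that $\alpha\le2^{-k-1}$.

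\begin{lemma}\label{lem:yes}
If $s(I)=\sigma$ for some $I$, then $T$ has a guillotine cartogram.
\end{lemma}

\begin{proof}
Give the bottom row height $\delta$ and the left column width $\delta$. Divide them according to the weights, and put a scaled copy of $\cc_I$ into $[\delta,1]^2$. All areas are correct, and the rectangulation is guillotine. By~\eqref{eq:product} and~\eqref{eq:dims}, both sides of $r$ in $\cc_I$ have length at least $\theta+2^{-k-2}\varepsilon>\theta+2\delta$. So the walls $ob_1$ and $b_1b_2$, at abscissas $2\delta$ and $2\delta+\theta$, end on the bottom side of $r$. The wall $c_1c_2$, at ordinate $\delta+(1-\delta)\theta$, ends on the left side of $r$. Hence the adjacencies are those of $T$.
\end{proof}

\begin{lemma}\label{lem:no}
If $T$ has a rectangular cartogram, then $s(I)=\sigma$ for some $I$.
\end{lemma}

\begin{proof}
Draw the cartogram in the unit square. Every core rectangle has area at least $\alpha$, so its width and height are at least $\alpha$. Put $\gamma=\delta/\alpha=\kappa\alpha$, and note that $\gamma<\alpha$.

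\emph{The slivers are thin.} A rectangle of degree four has exactly one neighbor along each of its sides. Since $p$ and $b_2$ both touch the right side of the square, their wall is horizontal. So the whole bottom side of $p$ lies on $b_2$. Thus $b_2$ has width at least $\alpha$ and height at most $\gamma$. The rectangle $b_1$ has $\sS$ below it, $o$ on its left, $b_2$ on its right, and $r$ on top. So $b_1$ is no higher than $b_2$, and the bottom side of $r$ has ordinate at most $\gamma$.

The same argument, with $q,c_2,c_1$ in place of $p,b_2,b_1$, shows that $c_2$ has width at most $\gamma$, that $c_1$ is no wider than $c_2$, and that the left side of $r$ has abscissa at most $\gamma$.

\emph{The rectangle $r$ is large in both directions.} Let $\xi$ be the abscissa of the wall $b_1b_2$. Then $b_1$ has width at most $\xi$, and $b_2$ has width $1-\xi$. Comparing their heights gives
\[
\frac{\theta\delta}{\xi}\ \le\ \frac{(1-\theta)\delta}{1-\xi},\qquad\text{that is,}\qquad \xi\ge\theta .
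\]
The top side of $b_1$ lies on $r$, so the right side of $r$ has abscissa at least $\theta$. In the same way, $c_1$ and $c_2$ show that the top side of $r$ has ordinate at least $\theta$.

\emph{Cropping.} Restrict the cartogram to the square $Q=[\gamma,1]^2$. The slivers $b_1,b_2,c_1,c_2$ do not meet the interior of $Q$. Neither does $o$, since $o$ contains the origin and $r$ contains $[\gamma,\alpha]^2$. Each core rectangle keeps at least the fraction $1-\kappa$ of its width and of its height. We claim that the restriction has the adjacencies of the core.

A horizontal wall between two core rectangles lies on the top side of one of them and ends on the right side of one of them. Its right end therefore has both coordinates at least $\alpha$, so a part of the wall survives. The same holds for vertical walls. The contacts of core rectangles with the top and right sides are unchanged.

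A core rectangle touches the bottom of $Q$ exactly when its bottom side has ordinate at most $\gamma$. This holds for $r,v_1,\dots,v_k,p',p$, since they are adjacent to $b_2$. Conversely, consider a core rectangle whose bottom side has ordinate at most $\gamma$. No core rectangle fits below it, and it is not adjacent to $\sS$. Its bottom side is too long to rest on $c_1$ and $c_2$ alone. So it is adjacent to $o$, $b_1$, or $b_2$, and it is in the list above. In the same way, the left side of $Q$ is touched exactly by $r,u_1,\dots,u_k,q',q$. This proves the claim.

\emph{Conclusion.} By Lemma~\ref{lem:core}, the restriction is cut like some $\cc_I$. In such a rectangulation, the width of $r$ relative to the whole square is a product of $k+1$ ratios of sums of areas, one for $B_k$ and one for each passage from $B_i$ to $B_{i-1}$. Before cropping, the areas were proportional to those of $\cc_I$, for which the product is given by~\eqref{eq:dims}. Cropping multiplies each area by a factor between $(1-\kappa)^2$ and $1$. Therefore
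\[
\theta\ \le\ \gamma+(1-\kappa)^{-2k-2}\,2^{-k-1}P_I\ \le\ 2^{-k-1}\Big(\kappa+\big(1+4(k+1)\kappa\big)P_I\Big).
\]
By~\eqref{eq:product}, and since $(8k+9)\kappa<\varepsilon/4$, this yields
\[
1+\varepsilon(\sigma-\tfrac12)\ <\ 1+\varepsilon s(I)+\tfrac\varepsilon2 .
\]
As $s(I)$ and $\sigma$ are integers, $s(I)\ge\sigma$. The height of $r$ gives $s(\bar I)\ge\sigma$ in the same way. Hence $s(I)=\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cartogram}}

Clear the denominators of the weights. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the instance of \textsc{Partition} is solvable if and only if $T$ has a cartogram, and this happens if and only if $T$ has a guillotine cartogram.

Apart from a bounded number of vertices, $T$ consists of the triples $\{u_i,v_i,w_i\}$, and edges between different triples only join consecutive ones. So $T$ has bounded pathwidth.

Finally, the guillotine problem is in NP. The tree of cuts and the weights determine all coordinates, as rational numbers of polynomial bit length, and the adjacencies can then be checked. \qed

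\medskip

\noindent\textit{Remark.}
The weights in this reduction are exponentially large, so Theorem~\ref{thm:cartogram} shows NP-hardness only in the weak sense. We do not know whether the cartogram problem remains hard for polynomially bounded weights, nor whether it belongs to NP when the cartogram need not be guillotine.

\end{document}
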